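\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\enspace}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Infinitely many closed bifurcation loops for the Allen--Cahn equation on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the branches of solutions of the Allen--Cahn equation which leave zero at the Laplace eigenvalues of a closed surface. First, we prove that for a generic smooth metric with a simple elliptic closed geodesic, infinitely many branches are closed loops, each joining two simple eigenvalues. This applies to generic quarter-pinched metrics on the two-sphere. Second, we find metrics arbitrarily near the round one for which the first branch goes arbitrarily far towards the singular limit and then returns at the second eigenvalue. These results settle the existence of reconnecting branches and of loops of large amplitude, both left open by Andrade, Corona, Piccione and Yuan. The main step turns a Gaussian beam into an exact double eigenvalue with prescribed quartic integrals, by a conformal change which is small in every $C^r$ norm.
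\end{abstract}

\section{Introduction}

This paper concerns the global branches of the Allen--Cahn equation on a closed surface. A branch leaves the zero solution at each positive simple eigenvalue of the Laplacian. By the theorem of Rabinowitz \cite{Ra}, it either continues to the singular limit of thin interfaces or returns to zero at another eigenvalue. On an interval the number of zeros is preserved and no branch returns \cite{CI}. We ask whether a branch can return on a surface, and how often. We prove that in a large open set of metrics, the generic metric has infinitely many returning branches.

The closest earlier work is that of Andrade, Corona, Piccione and Yuan \cite{ACPY}. They showed that for a generic metric each branch is a line or a circle. They also showed that small circles appear near any metric with a double eigenvalue satisfying the quartic condition \eqref{eq_Q} below. They supported the existence of such a metric on the two-sphere by a numerical computation and left its proof open. They further asked whether there are loops of large amplitude, and which conditions on the metric prevent a return. Loops have been constructed in other problems, for example for rotating vortex patches \cite{HR} and for semilinear boundary value problems \cite{LS}.

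One obstacle is that condition \eqref{eq_Q} cannot be obtained from symmetry. It fails whenever an isometry acts on the eigenspace other than by $\pm1$ \cite[Remark~1.1]{ACPY}. We use an approximate symmetry instead. An elliptic closed geodesic carries Gaussian beams \cite{BL,Ral}, whose real and imaginary parts are quasimodes of the same frequency. The quartic form on their span is invariant under rotations up to an error smaller than every power of the frequency. A very small change of the metric can therefore decide whether \eqref{eq_Q} holds.

Another obstacle is that quasimodes need not be close to eigenfunctions \cite{Ar}. We separate the beam from the remaining spectrum by comparing the speeds of eigenvalues in a family of metrics, an idea used by Hassell in another setting \cite{Ha}. A contraction argument then produces an exact double eigenvalue. For the loops of large amplitude we perturb the equatorial solutions on the round sphere, studied in \cite{CGGM}, along their whole branch.

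\subsection{The equation and its branches}

Let $M$ be a closed connected surface with a smooth metric $g$. With $\lambda=\varepsilon^{-2}$, the Allen--Cahn equation is
\begin{equation}\label{eq_AC}
-\Delta_gu=\lambda(u-u^3)\quad\text{on }M .
\end{equation}
The singular limit is $\lambda\to\infty$. We write $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ for the eigenvalues of $-\Delta_g$, and $\mathcal S_g$ for the closure in $H^2(M)\times(0,\infty)$ of the set of nonconstant solutions $(u,\lambda)$.

\begin{definition}
A \emph{loop} is a connected component of $\mathcal S_g$ which is a simple closed curve and meets $\{u=0\}$ exactly at two points $(0,\lambda_i)$ and $(0,\lambda_j)$, where $\lambda_i\ne\lambda_j$ are simple eigenvalues. We say that it \emph{joins} $\lambda_i$ and $\lambda_j$.
\end{definition}

For a positive function $\rho$ the metric $\rho g$ has Laplacian $\rho^{-1}\Delta_g$. All metric perturbations that we construct are of this kind. Spaces of metrics carry the $C^\infty$ topology.

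\subsection{Elliptic geodesics and the quartic condition}

A closed geodesic is \emph{elliptic} if its linearized Poincar\'e map has eigenvalues $e^{\pm i\omega}\ne\pm1$. Let $\mathcal E$ be the set of metrics on $M$ with a simple, two-sided, elliptic closed geodesic. This set is open. It is nonempty for every $M$: in an embedded annulus take $dy^2+f(y)^2ds^2$, where $f'(0)=0$ and $f''(0)<0$ is small.

We say that a positive eigenvalue satisfies the \emph{quartic condition} if it has multiplicity exactly two and its eigenspace has an orthonormal basis $\varphi_a,\varphi_b$ such that
\begin{equation}\label{eq_Q}
p(\theta):=\int_M(\cos\theta\,\varphi_a+\sin\theta\,\varphi_b)^4
\quad\text{satisfies}\quad p'<0\ \text{on }[0,\pi/2].
\end{equation}
This is the hypothesis of \cite[Theorem~4]{ACPY}.

\subsection{Main results}

We begin with the generic statement and its consequence for the sphere. The spectral result behind them and the result on large loops follow.

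\begin{theorem}\label{thm_a}
Let $M$ be a closed connected surface. There is a residual subset of $\mathcal E$ such that, for every metric in it, equation \eqref{eq_AC} has infinitely many loops.
\end{theorem}

\begin{corollary}\label{cor_b}
Among the metrics on $S^2$ whose curvature satisfies $0<\max K<4\min K$, a residual set has infinitely many loops.
\end{corollary}

In particular, no open condition satisfied by the round metric can prevent branches from returning.

\begin{theorem}\label{thm_c}
Let $g\in\mathcal E$ and $N>0$. Every neighbourhood of $g$ contains a metric conformal to $g$ with an eigenvalue larger than $N$ which satisfies the quartic condition.
\end{theorem}

\begin{theorem}\label{thm_d}
Let $g_0$ be the round metric on $S^2$, and let $\Lambda,\delta>0$. There is a polynomial $h$ of degree four with the following property. For all small $\sigma>0$, the metric $(1+\sigma h)g_0$, and every metric sufficiently near it, has a loop joining $\lambda_1$ and $\lambda_2$. This loop contains a solution with $\lambda>\Lambda$ and with $|u|>1-\delta$ outside a set of area less than $\delta$.
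\end{theorem}

The eigenvalues joined in these theorems are close to each other. We do not decide whether a loop can join widely separated eigenvalues, or whether Theorem~\ref{thm_a} holds outside $\mathcal E$ or in higher dimensions.

Section~2 describes a stable class of loops and the reduction used to find them. In Section~3 we construct the beams and isolate a pair of eigenvalues. Section~4 contains the proofs of Theorems~\ref{thm_a} and~\ref{thm_c} and of Corollary~\ref{cor_b}. Theorem~\ref{thm_d} is proved in Section~5.

\section{Regular arcs and their perturbation}

\subsection{The equation for the normalized solution}

Write $u=\sqrt w\,v$ with $\|v\|_{L^2}=1$. Equation \eqref{eq_AC} becomes $\mathcal G_g=0$, where
\[
\mathcal G_g(v,\lambda,w)=\big(-\Delta_gv-\lambda(v-wv^3),\ \|v\|_{L^2}^2-1\big).
\]
This is a smooth Fredholm map of index one from $H^2\times\R^2$ to $L^2\times\R$. We allow $w$ to have either sign.

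\begin{definition}
A \emph{regular arc} is a compact smooth arc $\Gamma\subset\mathcal G_g^{-1}(0)$ on which $\lambda>0$, $v$ is nonconstant and $D\mathcal G_g$ is surjective. We also require that $w|_\Gamma$ is positive in the interior and has simple zeros at both ends.
\end{definition}

The definition is unaffected if we multiply the first equation by a positive function. It is also unaffected if we normalize $v$ with another area form, since this amounts to a substitution $(v,w)\mapsto(cv,w/c^2)$.

\begin{lemma}\label{lem_arc}
If $\Gamma$ is a regular arc, then $\{(\pm\sqrt w\,v,\lambda):(v,\lambda,w)\in\Gamma\}$ is a loop. Every metric sufficiently near $g$ has a regular arc near $\Gamma$.
\end{lemma}
\begin{proof}
Near $\Gamma$ the zero set of $\mathcal G_g$ is a curve, so $\Gamma$ is a connected component of $\mathcal G_g^{-1}(0)\cap\{w\ge0\}$. At an end of $\Gamma$, the function $v$ is an eigenfunction and the derivative of $\mathcal G_g$ in $(v,\lambda)$ is injective. Hence the eigenvalue is simple.

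The involution $v\mapsto-v$ has no fixed point, so it cannot map an arc to itself. Thus $\Gamma$ is disjoint from its image. It follows that the two end eigenvalues are different, and that the set in the statement is a simple closed curve in $\mathcal S_g$.

Suppose that nonconstant solutions $(u_n,\lambda^{(n)})$ converge to a point of this curve. By elliptic estimates, a subsequence of $(u_n/\|u_n\|_{L^2},\lambda^{(n)},\|u_n\|_{L^2}^2)$ converges to a point of $\Gamma$ or of its image, also when $u_n\to0$. These terms then lie on one of the two arcs. So the curve is open and closed in $\mathcal S_g$. The last assertion follows from the implicit function theorem along $\Gamma$.
\end{proof}

\subsection{Reduction along a manifold of solutions}

We use the following standard form of the Lyapunov--Schmidt reduction.

\begin{lemma}\label{lem_ls}
Let $G:X\times\R\to Y$ be a smooth map, with $X,Y$ Hilbert spaces. Let $\mathcal N\subset X$ be a finite-dimensional submanifold on which $G(x,0)=0$ and $D_xG(x,0)$ is Fredholm with kernel $T_x\mathcal N$. Let $\mathcal B(x)$ be the class of $\partial_\sigma G(x,0)$ in the cokernel.

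Suppose that the section $\mathcal B$ vanishes transversally along a compact arc, and that its zero set is a curve there. Then, for small $\sigma\ne0$, the zero set of $G(\cdot,\sigma)$ contains a curve which is $C^1$ close to a slight extension of this arc. Along that curve $D_xG$ is surjective.
\end{lemma}
\begin{proof}
Let $P_x$ be the orthogonal projection onto the complement of the range of $D_xG(x,0)$. Write nearby points as $x+n$ with $n\perp T_x\mathcal N$. The equation $(1-P_x)G(x+n,\sigma)=0$ has a smooth solution $n=O(\sigma)$. The remaining equation, divided by $\sigma$, is $\mathcal B(x)+O(\sigma)=0$, with a smooth remainder. Its transversal zeros persist, and at such zeros $D_xG$ is surjective.
\end{proof}

\subsection{A loop near a double eigenvalue}

The next statement is the part of \cite[Theorem~4]{ACPY} that we need. We include a short proof.

\begin{proposition}\label{prop_small}
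Suppose that an eigenvalue $\lambda_*$ of $g$ satisfies the quartic condition. Then there are metrics arbitrarily near $g$ with a regular arc on which $\lambda$ is arbitrarily near $\lambda_*$.
\end{proposition}
\begin{proof}
A nonzero eigenfunction cannot vanish on an open set. A real binary quadratic form is either definite or a product of two linear forms. Hence $\varphi_a^2,\varphi_a\varphi_b,\varphi_b^2$ are linearly independent. Put $v_\theta=\cos\theta\,\varphi_a+\sin\theta\,\varphi_b$, and choose a smooth $h$ with $\int hv_\theta^2=-\sin^2\theta$ for all $\theta$.

For the metric $(1+\sigma h)g$ set $\lambda=\lambda_*+\sigma\ell$ and $w=\sigma w'$. The equation becomes
\[
-\Delta_gv-(\lambda_*+\sigma\ell)(1+\sigma h)(v-\sigma w'v^3)=0,\qquad\|v\|_{L^2}=1 .
\]
Lemma~\ref{lem_ls} applies with $\mathcal N=\{(v_\theta,\ell,w')\}$, and the cokernel is the eigenspace. Pairing the $\sigma$-derivative with $v_\theta$ and $\partial_\theta v_\theta$, we find that $\mathcal B=0$ is equivalent to
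\[
\ell=\lambda_*\big(\sin^2\theta+w'p(\theta)\big),\qquad w'p'(\theta)=-2\sin2\theta .
\]
By \eqref{eq_Q}, these equations define a transversal graph over $[0,\pi/2]$. On it $w'$ is positive in the interior and has simple zeros at the ends. For small $\sigma>0$ we obtain a regular arc.
\end{proof}

\section{Gaussian beams and an isolated pair of eigenvalues}\label{sec_beams}

Fix $g\in\mathcal E$ and its elliptic geodesic $\gamma$. After a scaling, $\gamma$ has length $2\pi$. In Fermi coordinates $(s,y)$,
\[
g=f^2ds^2+dy^2,\qquad f=1-\tfrac12K(s)y^2+O(y^3).
\]
Choose a smooth function $\chi$ which equals $y^2$ near $\gamma$ and is positive off $\gamma$. In the metric $(1+\eta\chi)g$ the curve $\gamma$ is still a geodesic, with the same length and with $K$ replaced by $K-\eta$. The discriminant of Hill's equation is strictly monotone in each stability interval \cite{MW}. After an arbitrarily small change of this type, we may therefore assume that $\omega/2\pi$ is irrational.

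Let $k$ be a large integer. We consider the densities
\[
\rho=1+\frac\tau k\,\chi,\qquad0\le\tau\le1 .
\]
All estimates in this section are uniform in $\tau$. Integrals and norms refer to $g$.

\subsection{The transverse operator}

Put $z=\sqrt k\,y$, and let $\zeta(y)$ be a cutoff equal to one near $\gamma$. For $j\in\mathbb Z$ and a function $b(s,z)$ on $S^1\times\R$, set
\[
[b]_j=k^{1/4}e^{ijks}\,b(s,\sqrt k\,y)\,\zeta(y).
\]
Our amplitudes $b$ are bounded in the Schwartz space as $k\to\infty$, so derivatives of $\zeta$ contribute only $O(k^{-\infty})$. The integral of a product of such functions is $O(k^{-\infty})$ unless the frequencies $j$ add up to zero. This follows by integration by parts in $s$.

We have $-\Delta=-f^{-2}\partial_s^2+f^{-3}f_s\partial_s-\partial_y^2-f^{-1}f_y\partial_y$. By Taylor expansion, $-\Delta$ acts on the amplitude of $[b]_1$ as
\begin{equation}\label{eq_exp}
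k^2+kP_0+\sum_{\nu\ge1}k^{1-\nu/2}P_\nu,\qquad P_0=-2i\partial_s-\partial_z^2+K(s)z^2 .
\end{equation}
The coefficients of the differential operators $P_\nu$ are polynomials in $z$.

The eigenfunctions of $P_0$ are classical \cite{BL,Ral}. Let $Y''+KY=0$, with $Y(s+2\pi)=e^{i\omega}Y(s)$ and $\Im(\bar YY')=1$; this fixes the sign of $\omega$. Then $R=|Y|$ is periodic and $R''+KR=R^{-3}$, and we may take $\omega=\int_0^{2\pi}R^{-2}\,ds$. With the normalized Hermite functions $H_m$, put
\[
e_m(s,z)=R^{-1/2}\exp\Big(\frac{iR'z^2}{2R}\Big)H_m(z/R).
\]
For each $s$ these form an orthonormal basis of $L^2(\R)$, and differentiation gives
\begin{equation}\label{eq_P0}
P_0\big(b(s)e_m\big)=\big(-2ib'+(2m+1)R^{-2}b\big)e_m .
\end{equation}
Thus $P_0$ has an orthonormal basis of Schwartz eigenfunctions, with eigenvalues $2n+(2m+1)\omega/2\pi$, where $n\in\mathbb Z$ and $m\ge0$. By irrationality, $E_0=\omega/2\pi$ is simple. Its normalized eigenfunction $a_0$ is the product of $e_0$ and a function of $s$ of constant modulus. In particular $a_0$ has no zeros and $|a_0|$ is not constant.

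\subsection{Construction of the beams}

\begin{proposition}\label{prop_beam}
For each $B>0$ there are a real number $\mu=\mu(k,\tau)$ and a function $\psi=[a]_1$, with $a=a_0+O(k^{-1/2})$ in the Schwartz space, such that
\[
\|(-\Delta-\mu\rho)\psi\|_{L^2}=O(k^{-B}),\qquad
\mu=k^2+kE_0+O(k^{1/2}),\qquad|\partial_\tau\mu|\le C_0 .
\]
Here $C_0$ is independent of $k$.
\end{proposition}
\begin{proof}
Let $\mathcal P$ be the space of finite sums $\sum b_m(s)e_m$ with smooth periodic coefficients. It is preserved by every $P_\nu$ and by multiplication by $z$. By \eqref{eq_P0} and irrationality, $P_0-E_0$ maps $\mathcal P$ onto $\mathcal P\cap a_0^\perp$.

Write $\mu=k^2+kE$, with $E=\sum_\nu k^{-\nu/2}E_\nu$, and $a=\sum_\nu k^{-\nu/2}a_\nu$. Near $\gamma$ we have $\mu\rho=k^2+kE+\tau z^2(1+E/k)$. By \eqref{eq_exp}, the equation of order $\nu\ge1$ has the form
\[
(P_0-E_0)a_\nu=E_\nu a_0+F_\nu,
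\]
where $F_\nu\in\mathcal P$ is determined by the earlier terms. Choose $E_\nu$ to make the right-hand side orthogonal to $a_0$, and solve for $a_\nu\in\mathcal P\cap a_0^\perp$. All terms are polynomials in $\tau$, and $E_0,E_1$ do not depend on $\tau$.

Truncation at a sufficiently high order gives the estimates. Pairing the equation with $\psi$ shows that $\Im\mu=O(k^{-B})$, so we may replace $\mu$ by its real part.
\end{proof}

Note that $\int\rho|\psi|^2=1+o(1)$ and $\int\rho\psi^2=O(k^{-\infty})$. Hence $\Re\psi$ and $\Im\psi$ are asymptotically orthogonal and have asymptotically equal norms.

\subsection{Eigenfunctions concentrated on the geodesic}

We next show that an eigenfunction with eigenvalue near $\mu$ cannot be as concentrated as the beam unless it is close to the span of the beam.

\begin{lemma}\label{lem_unique}
Fix $C_1>0$. For a sequence $k\to\infty$, with $\tau=\tau_k$, let $\varphi$ be real functions satisfying
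\[
-\Delta\varphi=\lambda\rho\varphi,\qquad\int\rho\varphi^2=1,\qquad|\lambda-\mu|\le1,\qquad k\int\chi\varphi^2\le C_1 .
\]
Then the $L^2$ distance from $\varphi$ to $\operatorname{span}\{\Re\psi,\Im\psi\}$ tends to zero.
\end{lemma}
\begin{proof}
It suffices to prove the conclusion along a subsequence.

\step{Step 1. The transverse derivative.}
Write $-\Delta\varphi=\lambda\varphi+F$. Then $F=\lambda\tau\chi\varphi/k$ has norm $O(k^{1/2})$. Testing the equation with $\chi\varphi$ gives
\[
\int\chi|\nabla\varphi|^2=\lambda\int\rho\chi\varphi^2+\frac12\int\varphi^2\Delta\chi=O(k).
\]
Let $X=\zeta(y)y\partial_y$. Testing with $X\varphi$ gives
\[
\int\langle\nabla_{\nabla\varphi}X,\nabla\varphi\rangle
=\frac12\int(\operatorname{div}X)\big(|\nabla\varphi|^2-\lambda\varphi^2\big)+\int F\,X\varphi .
\]
Since $f_y=O(y)$, the integrand on the left is $\zeta\varphi_y^2+O(\chi|\nabla\varphi|^2)$. Moreover $\operatorname{div}X=1+O(\chi)$, $|X|=O(\chi^{1/2})$ and $\int(|\nabla\varphi|^2-\lambda\varphi^2)=\int F\varphi$. We conclude that $\int\zeta\varphi_y^2=O(k)$.

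Set $\widetilde\varphi(s,z)=k^{-1/4}(\zeta\varphi)(s,z/\sqrt k)$. The part $(1-\zeta)\varphi$ tends to zero in $L^2$, and
\[
\|z\widetilde\varphi\|_{L^2}+\|\partial_z\widetilde\varphi\|_{L^2}=O(1).
\]
By the compact embedding in the variable $z$, the function $\widetilde\varphi$ is approximated in $L^2$, uniformly in $k$, by its projection on finitely many fixed functions $b\in C_c^\infty(\R)$.

\step{Step 2. The longitudinal frequency.}
For one such $b$ put $\Phi(s)=\int\widetilde\varphi\,b\,dz$. Multiply the equation by $f^2b$ and integrate in $z$, moving the $z$-derivatives off $\widetilde\varphi$. On the support of $b$ we have $\lambda\rho f^2-k^2=O(k)$ and $f_s=O(1/k)$. Therefore
\[
-\Phi''-k^2\Phi=F_0+F_1',\qquad\|F_0\|_{L^2}=O(k),\quad\|F_1\|_{L^2}=O(1/k).
\]
The Fourier modes $n$ of $\Phi$ with $\big||n|-k\big|\ge n_0$ thus have total norm $O(1/n_0)$.

Let $\varphi_+$ be a weak limit of $e^{-iks}\widetilde\varphi$. Since $\widetilde\varphi$ is real, Steps~1 and~2 give, along a subsequence,
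\[
\widetilde\varphi=e^{iks}\varphi_++e^{-iks}\overline{\varphi_+}+o(1)\quad\text{in }L^2 .
\]

\step{Step 3. The limiting equation.}
Test the equation with $[b]_1$, where now $b\in C_c^\infty(S^1\times\R)$, and divide by $k$. By \eqref{eq_exp} we obtain $\langle\varphi_+,(P_0-E_0)b\rangle=0$. This identity extends to Schwartz functions $b$. Taking for $b$ the eigenfunctions of $P_0$, we find $\varphi_+=ca_0$. Hence $\varphi=c\psi+\bar c\bar\psi+o(1)$.
\end{proof}

\subsection{A spectral gap}

\begin{proposition}\label{prop_gap}
Let $B>3$. For every large $k$ there is $\tau\in[0,1]$ such that the metric $\rho g$ has exactly two eigenvalues, counted with multiplicity, in $(\mu-k^{-3},\mu+k^{-3})$. Both are $\mu+O(k^{-B})$.
\end{proposition}
\begin{proof}
For every $\tau$, the quasimodes $\Re\psi$ and $\Im\psi$ give at least two eigenvalues $\mu+O(k^{-B})$. Suppose that the interval contains at least three eigenvalues for every $\tau$.

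By Weyl's law and the min--max principle, only eigenvalues $\lambda_j(\tau)$ with $j\le J=O(k^2)$ can enter the interval. They are piecewise analytic in $\tau$ \cite{Ka}. Except at finitely many $\tau$, there are eigenfunctions $\varphi_j$, orthonormal with weight $\rho$, such that
\[
\lambda_j'=-\frac{\lambda_j}k\int\chi\varphi_j^2\le0 .
\]
Take $C_1=6C_0+2$. For large $k$, Lemma~\ref{lem_unique} shows that at most two eigenvalues in the interval have $k\int\chi\varphi_j^2\le C_1$. Indeed, three orthonormal functions cannot all be near one plane. These eigenvalues satisfy $(\lambda_j-\mu)'\le C_0$. Every other eigenvalue in the interval satisfies $(\lambda_j-\mu)'\le C_0-C_1/2<0$.

Let $\Theta$ be truncation to $[-k^{-3},k^{-3}]$, and put
\[
\Sigma(\tau)=\sum_{j\le J}\Theta\big(\lambda_j(\tau)-\mu(k,\tau)\big).
\]
This function is Lipschitz, and $\Sigma'\le3C_0-C_1/2=-1$ almost everywhere on $[0,1]$. But $|\Sigma|=O(1/k)$, a contradiction.
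\end{proof}

\section{Double eigenvalues with a prescribed quartic form}

Fix an integer $r\ge0$. We take $B$ large, then $k$ large, and then $\tau$ as in Proposition~\ref{prop_gap}. The exponent $C$ in a bound $k^C$ may change from line to line. It depends on $r$ but \emph{not on $B$}.

On the real Banach space $\mathcal X=H^2(M;\C)\times\C\times C^r(M;\R)$ define
\[
\mathcal F(\Psi,\nu,h)=\big((-\Delta-\nu(\rho+h))\Psi,\ I_0,\ I_2,\ I_4\big)\in L^2(M;\C)\times\C^3,
\]
where
\[
I_0=\int(\rho+h)\Psi^2,\qquad I_2=\int(\rho+h)\Psi^3\bar\Psi,\qquad I_4=\int(\rho+h)\Psi^4 .
\]
At $x_0=(\psi,\mu,0)$ the three integrands have nonzero frequency, so $\mathcal F(x_0)=O(k^{-B})$.

\subsection{The linearization}

\begin{proposition}\label{prop_inverse}
The derivative $A=D\mathcal F(x_0)$ has a real-linear right inverse $Q$ with $\|Q\|\le k^C$. The $h$-component of $Q$ takes values in the smooth functions.
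\end{proposition}
\begin{proof}
Put $L=-\Delta-\mu\rho$ and write $A=(A_1,A_2)$. Then
\[
A_1(\dot\Psi,\dot\nu,\dot h)=L\dot\Psi-\dot\nu\rho\psi-\mu\dot h\psi,
\]
and $A_2=(\dot I_0,\dot I_2,\dot I_4)$ is given by
\begin{equation}\label{eq_dI}
\begin{aligned}
\dot I_0&=2\int\rho\psi\dot\Psi+\int\dot h\psi^2,\qquad
\dot I_4=4\int\rho\psi^3\dot\Psi+\int\dot h\psi^4,\\
\dot I_2&=3\int\rho\psi^2\bar\psi\,\dot\Psi+\int\rho\psi^3\overline{\dot\Psi}+\int\dot h\psi^3\bar\psi .
\end{aligned}
\end{equation}

\step{Step 1. The eigenvalue equation.}
Let $\Pi$ be the projection, orthogonal with weight $\rho$, onto the complex span of the two eigenfunctions of Proposition~\ref{prop_gap}. The gap gives $\|\psi-\Pi\psi\|_{L^2}=O(k^{3-B})$. It also shows that, when $\Pi(F/\rho)=0$, the equation $L\dot\Psi=F$ has a solution with $\|\dot\Psi\|_{H^2}\le k^C\|F\|_{L^2}$.

For $c\in\C$ take $\dot h=c\bar\psi^2+\bar c\psi^2$. Pair $\dot\nu\rho\psi+\mu\dot h\psi$ with $\Pi\psi$ and $\Pi\bar\psi$. Up to errors $O(k^{C-B})(|\dot\nu|+|c|)$, the results are
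\[
\dot\nu\int\rho|\psi|^2\qquad\text{and}\qquad\mu c\int|\psi|^4 .
\]
Both coefficients are bounded below. We can therefore choose $(\dot\nu,c)$ to remove the $\Pi$-component of any right-hand side. This gives a right inverse $Q_1$ of $A_1$ with $\|Q_1\|\le k^C$.

\step{Step 2. Nonresonant frequencies.}
In the rest of the proof, amplitudes other than $a$ are supported in a fixed compact subset of $S^1\times\R$, and their estimates hold with all derivatives. As in \eqref{eq_exp},
\begin{equation}\label{eq_Lj}
L[b]_j=\big[(j^2-1)k^2b+kD_jb\big]_j ,
\end{equation}
where $D_j$ is a differential operator with bounded coefficients on that set. If $j\ne\pm1$, a finite Neumann series gives an amplitude $b^\sharp$ such that
\begin{equation}\label{eq_par}
L[b^\sharp]_j=\mu[b]_j+O(k^{-B}),\qquad b^\sharp=\frac b{j^2-1}+O(1/k).
\end{equation}

\step{Step 3. Variation of $I_0$ and $I_2$.}
Let $\beta\in C_c^\infty(S^1\times\R)$. For large $k$ the amplitude $a$ is bounded away from zero on its support. Put
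\[
b=\frac{kD_{-1}\beta}{\mu a}=O(1/k),\qquad\dot h=e^{-2iks}b+e^{2iks}\bar b .
\]
By \eqref{eq_Lj}, $\mu\dot h\psi=L[\beta]_{-1}+\mu[\bar ba]_3$. Applying \eqref{eq_par} to $k\bar ba$, we obtain an amplitude $\beta_3=O(1/k)$ such that $\dot\Psi=[\beta]_{-1}+[\beta_3]_3$ satisfies $A_1(\dot\Psi,0,\dot h)=O(k^{-B})$. Keeping the terms of frequency zero in \eqref{eq_dI}, we find
\[
(\dot I_0,\ k^{-1/2}\dot I_2,\ k^{-1/2}\dot I_4)
=\Big(2\iint a_0\beta,\ \ 3\iint|a_0|^2a_0\beta,\ \ 0\Big)+o(1).
\]
The double integrals are taken in $ds\,dz$. Since $|a_0|$ is not constant, the functions $a_0$ and $|a_0|^2a_0$ are linearly independent. As $\beta$ ranges over a suitable complex plane, the first two limits therefore take every value in $\C^2$.

\step{Step 4. Variation of $I_4$.}
For $b\in C_c^\infty(S^1\times\R)$ put $\dot h=e^{-4iks}b+e^{4iks}\bar b$. Then $\dot h\psi=[ba]_{-3}+[\bar ba]_5$. By \eqref{eq_par} there is
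\[
\dot\Psi=\big[\tfrac18ba+O(1/k)\big]_{-3}+\big[\tfrac1{24}\bar ba+O(1/k)\big]_5
\]
with $A_1(\dot\Psi,0,\dot h)=O(k^{-B})$. All terms in $\dot I_0$ and $\dot I_2$ have frequency $-2$ or $6$. Hence
\[
(\dot I_0,\ k^{-1/2}\dot I_2,\ k^{-1/2}\dot I_4)=\Big(0,\ 0,\ \frac32\iint a_0^4b\Big)+o(1).
\]
We let $b$ range over a complex line on which this integral is not identically zero.

\step{Step 5. The right inverse.}
Steps~3 and~4 define a real-linear map $S:\C^3\to\mathcal X$ with $\|S\|\le k^C$ and $A_1S=O(k^{-B})$. Moreover $A_2S$ is invertible, with bounded inverse. The map $S'=S-Q_1A_1S$ takes values in $\ker A_1$, and $A_2S'=A_2S+O(k^{C-B})$. For large $B$ we may therefore set
\[
Q(F,c)=Q_1F+S'(A_2S')^{-1}(c-A_2Q_1F).
\]
This is a right inverse of $A$ with the required bound. All functions $\dot h$ used above are smooth.
\end{proof}

\subsection{The double eigenvalue and the generic loops}

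\begin{proof}[Proof of Theorem~\ref{thm_c}]
We make the preliminary change of Section~\ref{sec_beams}. Put $\epsilon=k^{-B}$. We solve
\begin{equation}\label{eq_target}
\mathcal F(x_0+Q\xi)=(0,0,\epsilon,i\epsilon).
\end{equation}
The map $\mathcal F$ is a real polynomial, and $H^2$ is an algebra. Hence $\|D^2\mathcal F\|\le k^C$ on the unit ball about $x_0$. Equation \eqref{eq_target} thus has the form $\xi=\xi_0+\mathcal R(\xi)$, where $\xi_0=O(k^{-B})$, $\mathcal R(0)=0$ and $\|D\mathcal R(\xi)\|\le k^C\|\xi\|$. If $B>C$, the right-hand side is a contraction of a ball of radius $O(k^{-B})$. We obtain a solution $(\Psi,\nu,h)$ with $h$ smooth and
\[
\|\Psi-\psi\|_{H^2}+|\nu-\mu|+\|h\|_{C^r}\le k^{C-B}.
\]

The metric $g'=(\rho+h)g$ tends to $g$ in $C^r$ as $k\to\infty$. The function $\Psi\ne0$ is an eigenfunction of $g'$, so $\nu$ is real. Since $I_0=0$, the real eigenfunctions $\Re\Psi$ and $-\Im\Psi$ are orthogonal and have equal norms. By the min--max principle, eigenvalues of size $O(k^2)$ change by $O(k^2\|h\|_\infty)$ in passing from $\rho g$ to $g'$. For large $B$ this is $o(k^{-3})$. Proposition~\ref{prop_gap} then shows that $\nu$ has multiplicity exactly two.

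In the normalized basis given by $\Re\Psi$ and $-\Im\Psi$, the function $p$ is a positive multiple of
\[
\int(\rho+h)\big(\Re(e^{i\theta}\Psi)\big)^4
=\text{const}+\tfrac12\Re(e^{2i\theta}I_2)+\tfrac18\Re(e^{4i\theta}I_4).
\]
With $I_2=\epsilon$ and $I_4=i\epsilon$, the derivative of this expression is $-\epsilon q(\theta)$, where
\begin{equation}\label{eq_q}
q(\theta)=\sin2\theta+\tfrac12\cos4\theta=\tfrac12+\sin2\theta-\sin^22\theta .
\end{equation}
On $[0,\pi/2]$ we have $q\ge\frac12$, so \eqref{eq_Q} holds. Finally $\nu\to\infty$ with $k$, and $r$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_a}]
Let $\mathcal E_N$ consist of the metrics in $\mathcal E$ with a regular arc on which $\lambda>N$. This set is open by Lemma~\ref{lem_arc}. It is dense in $\mathcal E$ by Theorem~\ref{thm_c} and Proposition~\ref{prop_small}. Thus $\bigcap_N\mathcal E_N$ is residual. A metric in this intersection has loops on which $\lambda$ is arbitrarily large. Each loop is compact, so there are infinitely many.
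\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_b}]
It suffices to show that $\mathcal E$ is dense in the stated open set. This is a familiar pinching argument; compare \cite{BTZ}. Metrics whose closed geodesics are all nondegenerate are dense \cite{An}. Such a metric on $S^2$ has a simple closed geodesic of Morse index one, by the Lusternik--Schnirelmann theorem in the form \cite[Theorem~1.3]{DMMS}. Scale the metric so that $\frac14<K\le1$. The injectivity radius is then at least $\pi$ \cite{Kl}, so this geodesic has length $l\ge2\pi$.

The second periodic eigenvalue of the Jacobi operator $-\partial_s^2-K$ is positive, since the index is one and the geodesic is nondegenerate. Its first two antiperiodic eigenvalues are at most $(\pi/l)^2-\min K<0$. Hence zero lies inside the second stability interval \cite{MW}, and the geodesic is elliptic.
\end{proof}

\section{Loops of large amplitude on the sphere}

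\subsection{The zonal solutions}

For $\lambda>2$, equation \eqref{eq_AC} has a unique positive solution on a round hemisphere with zero boundary values \cite{BO}. By uniqueness it is zonal, and it is less than one by the maximum principle. Odd reflection gives solutions $U_\lambda(x\cdot\xi)$ on $S^2$, where $\xi\in S^2$; see also \cite[\S7]{CGGM}. The function $U=U_\lambda(t)$ satisfies
\[
(1-t^2)U'(t)=\lambda\int_t^1U(1-U^2).
\]
Consequently $0<U'\le\lambda$ on $(-1,1)$.

\begin{lemma}\label{lem_nondeg}
The kernel of $L_U=-\Delta-\lambda(1-3U^2)$ is two-dimensional and is generated by the rotations of $\xi$.
\end{lemma}
\begin{proof}
Separate the angular modes $e^{im\phi}$ about $\xi$. For $|m|=1$ the rotations give a kernel element with profile $\sqrt{1-t^2}\,U'>0$. Zero is therefore the lowest eigenvalue in these sectors, and it is simple in each. It follows that $L_U$ is positive for $|m|\ge2$, and that its first zonal eigenvalue is negative.

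By Sturm's theorem, the second zonal eigenfunction is odd and positive on one hemisphere. Pairing it with $L_UU=2\lambda U^3$ shows that its eigenvalue is positive.
\end{proof}

Set $w(\lambda)=\|U_\lambda\|_{L^2(S^2)}^2$ and $V_\lambda=U_\lambda/\sqrt{w(\lambda)}$. By Lemma~\ref{lem_nondeg} these are smooth in $\lambda>2$.

At $\lambda=2$ and $w=0$, take for $V_2$ the normalized positive multiple of $t$. On odd zonal functions, the derivative of $\mathcal G_{g_0}$ in $(v,w)$ is invertible there, because $\int V_2^4\ne0$. The implicit function theorem and uniqueness therefore extend $(V_\lambda,w(\lambda))$ smoothly across $\lambda=2$, with $w'(2)>0$.

For small $\eta>0$ we obtain a three-dimensional manifold of zeros of $\mathcal G_{g_0}$,
\[
\mathcal N=\big\{(V_\lambda(x\cdot\xi),\lambda,w(\lambda)):\ \xi\in S^2,\ \lambda>2-\eta\big\}.
\]
The kernel of $D\mathcal G_{g_0}$ has dimension three along $\mathcal N$. For $\lambda>2$ this follows from Lemma~\ref{lem_nondeg}. At $\lambda=2$ it consists of two rotations and one solution with $\dot\lambda=2\dot w\int V_2^4$. For $\lambda$ slightly below $2$ it follows by semicontinuity. The cokernel has dimension two and is detected by pairing with the derivatives of $V_\lambda(x\cdot\xi)$ in $\xi$.

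\subsection{The reduced function}

We apply Lemma~\ref{lem_ls} to
\[
-\Delta v-\lambda(1+\sigma h)(v-wv^3)=0,\qquad\|v\|_{L^2}=1 .
\]
The section $\mathcal B$ is $-\lambda\,d_\xi F$, where
\[
F(\lambda,\xi)=\int_{S^2}h(x)\,G_\lambda(x\cdot\xi)\,dx,\qquad
G_\lambda=\tfrac12V_\lambda^2-\tfrac14w(\lambda)V_\lambda^4 .
\]
If $h$ is a spherical harmonic of degree $l$, the Funk--Hecke formula gives
\[
F=m_l(\lambda)h(\xi),\qquad m_l(\lambda)=2\pi\int_{-1}^1G_\lambda\mathsf P_l\,dt,
\]
with $\mathsf P_l$ the Legendre polynomial.

\begin{lemma}\label{lem_ratio}
For $\lambda\ge2$ we have $m_2>0$. The ratio $\mathsf r=-m_4/m_2$ satisfies
\[
\mathsf r(2)=0,\qquad\mathsf r(\lambda)<\tfrac34,\qquad\lim_{\lambda\to\infty}\mathsf r(\lambda)=\tfrac34 .
\]
Moreover $|U_\lambda|\to1$ locally uniformly off $t=0$ as $\lambda\to\infty$.
\end{lemma}
\begin{proof}
At $\lambda=2$ the function $G_\lambda$ is a positive multiple of $t^2$, so $m_4=0$. For $\lambda>2$ we have $G_\lambda=(\frac14-W)/w(\lambda)$, with $W=\frac14(1-U^2)^2$. Thus $G_\lambda$ is even and strictly increasing in $|t|$ for all $\lambda\ge2$.

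The polynomials $\mathsf P_2$ and $\mathsf P_4+\frac34\mathsf P_2=\frac78t^2(5t^2-3)$ have mean zero. Each changes sign once on $(0,1)$, from negative to positive, at some $t_0$. Integrating them against $G_\lambda-G_\lambda(t_0)$ gives $m_2>0$ and $m_4+\frac34m_2>0$.

Take a closed geodesic disc in the open positive hemisphere. Let $\nu$ be its first Dirichlet eigenvalue, and let $\varphi$ be the positive eigenfunction with maximum one at the centre. Let $c$ be the largest number with $c\varphi\le U$. At a contact point, $\lambda(1-U^2)\le\nu$ and $U\le c$. Hence $1-U^2\le\nu/\lambda$ at the centre. It follows that $W=O(\lambda^{-2})$ on $|t|\ge t_1$, for every fixed $t_1>0$.

On the other hand, $U'\le\lambda$ gives $\int W\,dt\ge9/(64\lambda)$. The probability densities $W/\int W\,dt$ therefore concentrate at $t=0$. Thus $\mathsf r\to-\mathsf P_4(0)/\mathsf P_2(0)=\frac34$.
\end{proof}

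\subsection{The returning branch}

\begin{proof}[Proof of Theorem~\ref{thm_d}]
\step{Step 1. The turning point.}
Increase $\Lambda>2$ so that, for $\lambda\ge\Lambda$, we have $|U_\lambda|>1-\delta/2$ outside a set of area $\delta/2$. By Lemma~\ref{lem_ratio} and Sard's theorem there is $\kappa>0$ such that $4/\kappa$ is a regular value of $\mathsf r$ and
\[
\max_{[2,\Lambda]}\mathsf r<4/\kappa<\tfrac34 .
\]
Let $\lambda_*>\Lambda$ be the first point of $[2,\infty)$ where $\kappa\mathsf r=4$. Then $\mathsf r'(\lambda_*)>0$.

\step{Step 2. The reduced arc.}
With $Z=x_1+ix_2$ and $A>1$, define spherical harmonics of degrees two and four by
\[
h_2=\Re Z^2-A(3x_3^2-1),\qquad
h_4=-\tfrac12(7x_3^2-1)\Re Z^2-\tfrac18\Im Z^4 .
\]
For $h=h_2+\kappa h_4$ we have $F=m_2(h_2-\kappa\mathsf r h_4)$. This function is even in $\xi_3$, so its normal derivative vanishes on the equator $\xi=(\cos\theta,\sin\theta,0)$. Fix $A$ so large that its second normal derivative is negative there for $2\le\lambda\le\lambda_*$. Along the equator, with $q$ as in \eqref{eq_q},
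\[
\partial_\theta F=m_2\big(\kappa\mathsf r(\lambda)q(\theta)-2\sin2\theta\big).
\]

Let $I\supset[0,\pi/2]$ be the maximal interval on which $q>0$, and put $T=2\sin2\theta/q$ on $I$. As a function of $x=\sin2\theta$, it has derivative $(1+2x^2)/q^2>0$. So $T$ rises from $-\infty$ to $T(\pi/4)=4$ and then falls to $-\infty$. Its only critical point is $\pi/4$, and its zeros are $0$ and $\pi/2$. Consequently
\[
\{(\lambda,\theta)\in[2,\lambda_*]\times I:\ \kappa\mathsf r(\lambda)=T(\theta)\}
\]
is a smooth arc from $(2,0)$ to $(2,\pi/2)$, which turns at $(\lambda_*,\pi/4)$. The section $\mathcal B$ vanishes transversally along it, because $T'\ne0$ away from the turn and $\mathsf r'\ne0$ at the turn. The function $w(\lambda)$ is positive in its interior and has simple zeros at its ends.

\step{Step 3. The loop and its ends.}
For small $\sigma>0$, Lemma~\ref{lem_ls} gives a regular arc for $(1+\sigma h)g_0$. It contains a point with $\lambda$ near $\lambda_*$ whose solution is uniformly near a rotation of $U_{\lambda_*}$. This solution has the asserted properties.

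The quadratic form $h_2$ is diagonal, with values $A+1$, $A-1$ and $-2A$ at the coordinate vectors $\mathbf e_1,\mathbf e_2,\mathbf e_3$. By first-order perturbation theory, the triple eigenvalue $2$ splits into
\[
\lambda_i=2-4\sigma m_2(2)h_2(\mathbf e_i)+O(\sigma^2),\qquad i=1,2,3,
\]
with eigenfunctions near multiples of $x_i$. The ends of the arc correspond to $\xi=\mathbf e_1$ and $\xi=\mathbf e_2$, so the loop joins $\lambda_1$ and $\lambda_2$. By Lemma~\ref{lem_arc}, all these properties persist for nearby metrics.
\end{proof}

\end{document}
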